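\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hp}{\mathbb{H}^+(B)}
\newcommand{\one}{\mathbf{1}}

\title[Subordination from a linear recursion]{A direct proof of analytic
subordination for operator-valued free additive convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the subordination theorem of Belinschi, Mai and
Speicher for the sum of two selfadjoint variables which are free over a
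$C^*$-algebra. The whole statement is obtained, including uniqueness and the
convergence of the iteration from every starting point. After multiplication by
the resolvent of the sum, the iteration takes the form
$t_{k+1}=\one+t_ku_k$, where the $u_k$ are centered and come alternately from
the two free algebras. The definition of freeness and one positivity estimate
then show that the iterates converge to an explicit, visibly analytic limit. The
proof uses no $R$-transform, fixed point theorem, integral representation,
analytic continuation or free product construction.
\end{abstract}

\maketitle

\section{Introduction}

Freeness with amalgamation \cite{V95} is the version of free independence in
which expectations take values in an algebra $B$. Much of its usefulness comes
from linearization \cite{And}: a selfadjoint polynomial in free variables can be
traded for a sum of selfadjoint variables which are free over a matrix algebra.
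The limiting eigenvalue distributions of many random matrix models can therefore
be computed once one knows how to add such variables.

The tool for this addition is subordination, which says that the Cauchy
transform of $x+y$ has the form $G_{x+y}=G_x\circ\omega_1$. It was discovered by
Voiculescu \cite{V93} and extended by Biane \cite{Bia} and Voiculescu
\cite{V00}, in the presence of a trace. For scalar variables, Belinschi and
Bercovici \cite{BB07} obtained $\omega_1$ by an iteration which involves only
$G_x$ and $G_y$. Belinschi, Mai and Speicher \cite[Theorem 2.2]{BMS} proved
subordination, together with the convergence of this iteration, over an
arbitrary unital $C^*$-algebra. That is the main theorem of their paper and the
basis of their algorithm for polynomials in free variables. Our purpose is to
prove it again, by answering the following question.

\begin{problem}\label{problem}
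Fix a point $b$ of the operator upper half-plane. Can one see from the
definition of freeness, working only at this point, that the iteration converges
and that its limit computes $G_{x+y}(b)$?
\end{problem}

The proof in \cite{BMS} treats these two assertions separately. Convergence
comes from the Earle--Hamilton theorem, with a bound derived from the Nevanlinna
representation. Freeness enters near infinity, through the $R$-transform and a
long analysis of the domains of inverse functions. One then shows that the fixed
point is analytic in $b$, and joins the two parts by analytic continuation.

Other methods are available for parts of this argument. The computation near
infinity can be done with the resolvent identity of Haagerup \cite{Haa}, Lehner
\cite{Leh} and Dykema \cite{Dyk} (see \cite{CJ} for a recent use in
subordination), or with Boolean cumulants \cite{LS}. Both methods rest on series
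that converge for large arguments, so the passage to the whole half-plane is
still needed. Fixed point equations of this type can also be studied with
noncommutative hyperbolic metrics \cite{BV}. The operator models of Lenczewski
\cite{Len} and Liu \cite{Liu} exhibit $\omega_1$ as a reciprocal Cauchy
transform; over $B$, they require the free product of Hilbert bimodules and
several auxiliary notions of independence.

We solve Problem \ref{problem} by one computation which yields convergence and
identifies the limit at the same time. Let $x_k$ be alternately $x$ and $y$, and
let $w_k$ be the successive half-steps of the iteration. Then the elements
$t_k=(b-x-y)^{-1}(w_k-x_k)$ satisfy
\[
t_{k+1}=\one+t_ku_k,
\]
where $u_k$ is a centered resolvent of $x_k$. By freeness, $\E[t_n]$ differs
from $\one$ by a single term, and this term tends to zero. Since $\E[t_n]$ is an
affine function of $w_n$, the limit of the iteration can be read off. Only
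elementary facts about $C^*$-algebras are used.

Several ingredients are borrowed. The centered resolvents are those of
\cite{Haa,Leh,Dyk}. Formula \eqref{omega} for the limit is the operator-valued
form of the quotients used for random matrices by Pastur and Vasilchuk \cite{PV}
and Kargin \cite{Kar}; once subordination is known, it also follows from
\cite{BB22}. Lemma \ref{lemma} contains the inequality $\Im F_x(w)\ge\Im w$ of
\cite{BPV} and takes the place of \cite[Lemma 2.3]{BMS}. It could be deduced
from the Schur complement formula in \cite[Section 2]{Liu}, but we prove it
directly. Controlling a product by means of imaginary parts is familiar from
Green function recursions on trees; see for instance \cite{AW}. What we have not
found in the literature is the recursion above, taken along an arbitrary orbit,
and its use with a mean square estimate to prove the entire theorem.

Section 2 contains the theorem and its complete proof, followed by a by-product
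of the method. In Section 3 we extract an error bound for the iteration, and in
Section 4 we follow the argument through an example.

\section{Centered resolvents and subordination in the operator-valued context}

Throughout, $(\M,\E,B)$ is a \emph{$C^*$-operator-valued probability space}:
$\M$ is a unital $C^*$-algebra, $B$ is a $C^*$-subalgebra with the same unit
$\one$, and $\E\colon\M\to B$ is a conditional expectation, that is, a positive
unital $B$-bimodule map. We assume neither that $\E$ is faithful nor that there
is a trace. The map $\E$ is bounded and preserves adjoints. Expanding
$\E[(z-\E[z])^*(z-\E[z])]\ge0$ gives the Schwarz inequality
\begin{equation}\label{schwarz}
\E[z]^*\E[z]\le\E[z^*z],\qquad z\in\M.
\end{equation}
We call $z$ \emph{centered} if $\E[z]=0$.

\begin{definition}
Let $\A_1,\A_2$ be subalgebras of $\M$ which contain $B$. An \emph{alternating
word} is a nonempty product of centered elements taken alternately from $\A_1$
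and $\A_2$, beginning with either one. The two algebras are \emph{free over $B$}
if every alternating word is centered. Two elements $x,y$ are free over $B$ if
this holds for the algebras $B\langle x\rangle$ and $B\langle y\rangle$ which
they generate together with $B$.
\end{definition}

For selfadjoint $x$, let $\A_x$ be the $C^*$-algebra obtained as the norm
closure of $B\langle x\rangle$. Every centered element of $\A_x$ is a limit of
centered elements of $B\langle x\rangle$. Hence $\A_x$ and $\A_y$ are free over
$B$ whenever $x$ and $y$ are.

We write $\Im z=(z-z^*)/2i$, and $z>0$ means that $z\ge\varepsilon\one$ for some
$\varepsilon>0$. If $\Im z\ge\varepsilon\one$, then in a faithful representation
both $z$ and $z^*$ are bounded below by $\varepsilon$. So $z$ is invertible, in
every unital $C^*$-subalgebra which contains it, and
\begin{equation}\label{inverse}
\|z^{-1}\|\le\varepsilon^{-1},\qquad -\Im(z^{-1})=z^{-1}(\Im z)(z^{-1})^*>0.
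\end{equation}
Let $\Hp=\{w\in B\colon\Im w>0\}$. For selfadjoint $x\in\M$ and $w\in\Hp$ put
\[
G_x(w)=\E\big[(w-x)^{-1}\big],\qquad F_x(w)=G_x(w)^{-1},\qquad h_x(w)=F_x(w)-w.
\]
Here $G_x(w)$ is invertible because $-\Im G_x(w)>0$ by \eqref{inverse}.
Inversion in a Banach algebra is Fr\'echet analytic, and therefore so are these
three maps.

The following is \cite[Theorem 2.2]{BMS}.

\begin{theorem}\label{main}
Let $x,y\in\M$ be selfadjoint and free over $B$. There is exactly one pair of
Fr\'echet analytic maps $\omega_1,\omega_2\colon\Hp\to\Hp$ such that, for every
$b\in\Hp$,
\begin{enumerate}
\item[(i)] $\Im\omega_1(b)\ge\Im b$ and $\Im\omega_2(b)\ge\Im b$;
\item[(ii)] $F_x(\omega_1(b))+b=F_y(\omega_2(b))+b=\omega_1(b)+\omega_2(b)$;
\item[(iii)] $G_x(\omega_1(b))=G_y(\omega_2(b))=G_{x+y}(b)$.
\end{enumerate}
For each $b\in\Hp$, the formula
\[
f_b(w)=h_y(h_x(w)+b)+b
\]
defines a self-map of $\Hp$ whose only fixed point is $\omega_1(b)$, and
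$f_b^{\circ n}(w)\to\omega_1(b)$ in norm for every $w\in\Hp$. The map
$w\mapsto h_x(h_y(w)+b)+b$ is related to $\omega_2(b)$ in the same way.
\end{theorem}

The plan is to define the two functions outright, by
\begin{equation}\label{omega}
\begin{aligned}
\omega_1(b)&=F_{x+y}(b)\big(\one+\E\big[(b-x-y)^{-1}x\big]\big),\\
\omega_2(b)&=F_{x+y}(b)\big(\one+\E\big[(b-x-y)^{-1}y\big]\big).
\end{aligned}
\end{equation}
These are Fr\'echet analytic maps from $\Hp$ to $B$, since they are built from
inverses, products and $\E$. We will show that every orbit of the iteration
converges to them. All assertions then follow by passing to the limit.

\begin{proof}
We first need a computation which involves only one variable.

\begin{lemma}\label{lemma}
Let $x\in\M$ be selfadjoint, let $w\in B$ satisfy $\Im w\ge\varepsilon\one$ with
$\varepsilon>0$, and put $u=(w-x)^{-1}F_x(w)-\one$. Then $u$ is a centered
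element of $\A_x$, and
\begin{gather}
(w-x)u=x+h_x(w),\label{u}\\
0\le\E[u^*(\Im w)u]=\Im h_x(w)\le\varepsilon^{-1}\|x\|^2\one.\label{Imh}
\end{gather}
\end{lemma}

\begin{proof}[Proof of the lemma]
The first assertion and \eqref{u} are immediate from the definition of $u$.
Write $h=h_x(w)$. Apply $\E$ to \eqref{u}, once as it stands and once after
multiplying on the left by $u^*$. Since $u$ is centered, we get
\[
-\E[xu]=\E[x]+h,\qquad \E[u^*(w-x)u]=\E[u^*x]=\E[xu]^*.
\]
Taking imaginary parts gives $\Im h=-\Im\E[xu]=\E[u^*(\Im w)u]$. In particular
$\Im h\ge\varepsilon\E[u^*u]\ge0$. The upper bound follows from
\[
0\le\E\big[(x-i\varepsilon u)^*(x-i\varepsilon u)\big]
=\E[x^2]-2\varepsilon\Im h+\varepsilon^2\E[u^*u]
\le\E[x^2]-\varepsilon\Im h.\qedhere
\]
\end{proof}

\noindent\textbf{Step 1: the recursion.}
Fix $b,w_0\in\Hp$, and choose $\varepsilon>0$ with $\Im b\ge\varepsilon\one$ and
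$\Im w_0\ge\varepsilon\one$. Let $x_k=x$ for even $k$ and $x_k=y$ for odd $k$.
For $k\ge0$ define
\begin{equation}\label{orbit}
w_{k+1}=b+h_{x_k}(w_k),\qquad u_k=(w_k-x_k)^{-1}F_{x_k}(w_k)-\one.
\end{equation}
By \eqref{Imh} and induction, these elements are well defined and
$\Im w_{k+1}\ge\Im b$. Thus $f_b$ maps $\Hp$ into itself, and
$w_{2n}=f_b^{\circ n}(w_0)$.

Since $x_k+x_{k+1}=x+y$, equation \eqref{u} says that
\[
(w_k-x_k)u_k=x_k+w_{k+1}-b=(w_{k+1}-x_{k+1})-(b-x-y).
\]
Put $r=(b-x-y)^{-1}$ and $t_k=r(w_k-x_k)$. Multiplying on the left by $r$, we
obtain $t_{k+1}=\one+t_ku_k$. Now fix $n\ge1$, and write
$p_k=u_ku_{k+1}\cdots u_{n-1}$ for $0\le k<n$ and $p_n=\one$. Iterating the
recursion gives
\begin{equation}\label{expansion}
t_n=\one+\sum_{k=1}^{n-1}p_k+t_0p_0.
\end{equation}
Each $p_k$ in the sum is an alternating word. By freeness,
\begin{equation}\label{remainder}
\E[t_n]-\one=\E[t_0p_0].
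\end{equation}

\smallskip
\noindent\textbf{Step 2: the remainder tends to zero.}
Set
\[
M=\max\{\|x\|,\|y\|\},\qquad q=\frac{M^2}{M^2+\varepsilon^2}<1,\qquad
v_k=\Im w_k,\qquad s_k=\E[u_k^*v_ku_k].
\]
By \eqref{Imh}, we have $v_{k+1}=\Im b+s_k$ and $\varepsilon s_k\le M^2\one$.
Therefore
\[
(M^2+\varepsilon^2)s_k\le M^2(s_k+\varepsilon\one)\le M^2v_{k+1},
\]
that is, $s_k\le qv_{k+1}$. The element $u_k^*v_ku_k-s_k$ of $\A_{x_k}$ is
centered, so $p_{k+1}^*(u_k^*v_ku_k-s_k)p_{k+1}$ is an alternating word for
$0\le k<n$. Using freeness a second time, we find
\begin{equation}\label{peel}
\E[p_k^*v_kp_k]=\E[p_{k+1}^*s_kp_{k+1}]\le q\,\E[p_{k+1}^*v_{k+1}p_{k+1}].
\end{equation}
Combining these $n$ inequalities gives
\[
\varepsilon\,\E[p_0^*p_0]\le\E[p_0^*v_0p_0]\le q^nv_n
\le q^n\big(\|b\|+\varepsilon^{-1}M^2\big)\one.
\]
By \eqref{remainder} and \eqref{schwarz}, it follows that
\begin{equation}\label{decay}
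\|\E[t_n]-\one\|^2\le\|t_0\|^2\,\|\E[p_0^*p_0]\|
\le\|t_0\|^2\,\frac{\varepsilon\|b\|+M^2}{\varepsilon^2}\,q^n,
\end{equation}
and the right-hand side tends to zero as $n\to\infty$.

\smallskip
\noindent\textbf{Step 3: passage to the limit.}
Because $w_n\in B$, we have $\E[t_n]=G_{x+y}(b)w_n-\E[rx_n]$. In view of
\eqref{omega}, this means that
\begin{equation}\label{error}
F_{x+y}(b)\big(\E[t_n]-\one\big)=
\begin{cases}
w_n-\omega_1(b),& n\text{ even},\\
w_n-\omega_2(b),& n\text{ odd}.
\end{cases}
\end{equation}
Hence $w_{2n}\to\omega_1(b)$ and $w_{2n+1}\to\omega_2(b)$ in norm, whatever the
starting point $w_0$.

The inequalities $\Im w_{k+1}\ge\Im b$ now give (i). In particular both limits
lie in $\Hp$, where $h_x$ and $h_y$ are continuous. So \eqref{orbit} gives
\begin{equation}\label{system}
\omega_2(b)=b+h_x(\omega_1(b)),\qquad\omega_1(b)=b+h_y(\omega_2(b)),
\end{equation}
which is a restatement of (ii). Adding the two formulas in \eqref{omega} and
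using $r(x+y)=rb-\one$, we get
\[
\omega_1(b)+\omega_2(b)=F_{x+y}(b)\big(\one+G_{x+y}(b)b\big)=F_{x+y}(b)+b.
\]
Comparison with (ii) proves (iii).

By \eqref{system}, $\omega_1(b)$ is a fixed point of $f_b$. There is no other,
because every orbit converges to $\omega_1(b)$. Any pair of points of $\Hp$
which satisfies (ii) also satisfies \eqref{system}, so its first member is fixed
by $f_b$ and determines the second. This proves the uniqueness of
$(\omega_1,\omega_2)$. Finally, exchanging $x$ and $y$ exchanges the two
formulas in \eqref{omega}, which gives the last assertion of the theorem.
\end{proof}

The same expansion also yields subordination in the stronger form which goes
back to \cite{Bia,V00}. In the present generality this form is due to Belinschi
and Bercovici \cite{BB22}, who used triangular matrices and analytic
continuation.

\begin{proposition}
Let $\A_1,\A_2$ be $C^*$-subalgebras of $\M$ which contain $B$ and are free over
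$B$, and let $x\in\A_1$ and $y\in\A_2$ be selfadjoint. Then
\[
\E\big[(b-x-y)^{-1}a\big]=\E\big[(\omega_1(b)-x)^{-1}a\big],
\qquad a\in\A_1,\ b\in\Hp.
\]
\end{proposition}

\begin{proof}
Take $w_0=\omega_1(b)$ and $n$ even, so that $t_n=t_0$ and $v_n=v_0$. Let
$c\in\A_1$ be centered. As $u_{n-1}\in\A_2$, all the products $p_kc$ are
alternating words, and \eqref{expansion} gives $\E[t_0c]=\E[t_0p_0c]$. For the
same reason \eqref{peel} holds with $p_kc$ and $p_{k+1}c$ in place of $p_k$ and
$p_{k+1}$. Hence $\varepsilon\,\E[(p_0c)^*p_0c]\le q^n\E[c^*v_0c]$. Using
\eqref{schwarz} and letting $n\to\infty$, we obtain $\E[t_0c]=0$. Since
$\E[t_0]=\one$ by \eqref{error}, it follows that $\E[t_0c]=\E[c]$ for every
$c\in\A_1$. Now take $c=(\omega_1(b)-x)^{-1}a$.
\end{proof}

\section{An error bound for the algorithm}

The algorithm of \cite[Section 4]{BMS} linearizes a polynomial and then adds the
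resulting variables by iterating $f_b$. Geometric convergence of this iteration
is already implicit in the Earle--Hamilton theorem. The proof above supplies
explicit constants with little further work.

\begin{corollary}
In the situation of Theorem \ref{main}, let $\Im b\ge\varepsilon\one$ with
$\varepsilon>0$, and let $M=\max\{\|x\|,\|y\|\}$. Then for all $n\ge1$,
\[
\|f_b^{\circ n}(b)-\omega_1(b)\|\le
\frac{(\|b\|+2M)^4}{\varepsilon^3}\left(\frac{M^2}{M^2+\varepsilon^2}\right)^n.
\]
\end{corollary}

\begin{proof}
Take $w_0=b$ and put $L=\|b\|+2M$. By \eqref{inverse}, we have
$\|t_0\|\le L/\varepsilon$ and
$-\Im G_{x+y}(b)\ge\varepsilon\E[rr^*]\ge\varepsilon L^{-2}\one$. The latter
gives $\|F_{x+y}(b)\|\le L^2/\varepsilon$. Also $\varepsilon\|b\|+M^2\le L^2$.
Insert these bounds in \eqref{decay} and \eqref{error}, with $2n$ in place of
$n$.
\end{proof}

\section{An example}

\begin{example}[Two free symmetries]
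Let $B=\mathbb C$, and let $x,y$ be free, selfadjoint and centered, with
$x^2=y^2=\one$. Then $h_x(w)=h_y(w)=-1/w$, so that
\[
w_{k+1}=b-\frac1{w_k},\qquad u_k=\frac{x_k}{w_k},\qquad
p_0=\frac{x_0x_1\cdots x_{n-1}}{w_0w_1\cdots w_{n-1}}.
\]
The relation $v_{k+1}=\Im b+s_k$ becomes
$\Im w_{k+1}=\Im b+|w_k|^{-2}\Im w_k$, and Step 2 deduces from it that
$|w_0\cdots w_{n-1}|$ grows at least geometrically. Both subordination functions
equal the root $\omega=\frac12(b+\sqrt{b^2-4})$ of $\omega=b-1/\omega$ which
lies in the upper half-plane. Thus
$G_{x+y}(b)=(2\omega-b)^{-1}=1/\sqrt{b^2-4}$, the Cauchy transform of the
arcsine law.
\end{example}

\end{document}
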